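\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Inverses of product singular integrals]{Inverses of product singular integral operators without translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a product singular integral operator with H\"older continuous kernel, not necessarily of convolution type, on a product of doubling and reverse doubling metric measure spaces. Suppose $T$ is invertible on $L^2$. In general $T^{-1}$ is not a singular integral. We prove that it is a product singular integral operator if and only if it passes a test on bump functions, and that the test determines the regularity of its kernel. On products of homogeneous groups the test is automatic, both for convolution operators and for operators with variable coefficients.
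\end{abstract}

\maketitle

\section{Introduction}

We determine when the inverse of a product singular integral operator is again such an operator. Christ and Geller \cite{CG84} proved that this is always the case for convolution with a smooth homogeneous kernel on a graded Lie group. Stokolosa \cite{Sto23} proved it for convolution with smooth product kernels and flag kernels on direct products of such groups. Both proofs rest on translation invariance, and without invariance the statement is false. Lemari\'e and Tchamitchian found Calder\'on--Zygmund operators annihilating constants, together with their adjoints, that are invertible on $L^2$ but not on every $L^p$; see \cite{Tch87} and \cite[Chapter 8]{MC97}. Our theorem requires no invariance and only H\"older regularity, and allows any number of parameters. It shows that the only obstruction is a lack of local regularity of the inverse on bump functions.

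The theory of product singular integrals began with R.~Fefferman and Stein \cite{FS82}, for convolution operators, and with Journ\'e \cite{Jou85} in general. Product kernels on nilpotent groups were studied in \cite{NRS01}. Nagel and Stein \cite{NS04} and Street \cite{Str14} developed the theory on Carnot--Carath\'eodory spaces, where there is usually no group. In their formulation a singular integral is an operator with two properties: a \emph{growth condition} on its kernel, and a \emph{cancellation condition} on its action on bump functions. We prove, roughly, that for the inverse of a singular integral the second property implies the first.

We describe the result first on $\R^{n_1}\times\R^{n_2}$; the general definitions are in Section \ref{sec:background}. The class $\CZ_\gamma$, $0<\gamma<1$, consists of Journ\'e's operators with H\"older exponent $\gamma$ and no paraproduct terms. In each variable they have a standard kernel with values in the Calder\'on--Zygmund operators in the other variable, and they and their transposes annihilate constants. For $\mu=1,2$ take nested balls $B'_\mu\subseteq B_\mu$ of radii $r'_\mu\le r_\mu$. Let $f_\mu,g_\mu$ be normalized Lipschitz bump functions of mean zero, one on $B_\mu$ and the other on $B'_\mu$, in either order. An operator $U$ satisfies the \emph{testing condition of order $\epsilon$} if, for all such choices,
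\[
|\la U(f_1\otimes f_2),g_1\otimes g_2\ra|\le C\prod_{\mu=1,2}|B'_\mu|\,(r'_\mu/r_\mu)^{\epsilon}.
\]
With one parameter, this says that $U\phi$ and $U^\top\phi$ are H\"older continuous on the ball that carries the bump $\phi$. It asks for no decay away from that ball. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X=X_1\times\cdots\times X_\nu$ be as in Section \ref{sec:background}, and let $T\in\CZ_\gamma(X)$ be invertible on $L^2(X)$. If $T^{-1}$ satisfies the testing condition of order $\epsilon>0$, then
\[
T^{-1}\in\CZ_\delta(X)\qquad\text{for every }0<\delta<\min(\gamma,\epsilon).
\]
Conversely, every operator in $\CZ_\delta(X)$ satisfies the testing condition of order $\delta$.
\end{theorem}

Thus $T^{-1}$ is a product singular integral operator if and only if it satisfies the testing condition of some positive order. Up to the regularity of $T$, the best H\"older exponent of $T^{-1}$ is the best order of testing. Every value of this exponent occurs, and invertibility on all the spaces $L^p$, $1<p<\infty$, cannot replace the test (Remark \ref{rem:example}).

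On groups the test can be verified from $L^2$ estimates alone. This gives two inversion theorems with no hypothesis on the inverse beyond its existence. In both, $G=G_1\times\cdots\times G_\nu$ is a direct product of homogeneous groups.

\begin{theorem}\label{thm:conv}
If $T\in\CZ_\gamma(G)$ is left-invariant and invertible on $L^2(G)$, then $T^{-1}\in\CZ_\delta(G)$ for every $0<\delta<\gamma$.
\end{theorem}

\begin{theorem}\label{thm:var}
Let $Tf(x)=(f*K_x)(x)$ be a variable coefficient operator of regularity $\gamma$, as in Definition \ref{def:var}. If $T$ is invertible on $L^2(G)$, then $T^{-1}$ belongs to the local class $\CZ_\delta(G)$ for every $0<\delta<\gamma$.
\end{theorem}

In a wavelet basis, $T$ is a matrix that decays exponentially on a product of hyperbolic spaces. Since these spaces grow exponentially, $L^2$ invertibility gives the inverse far too little decay. The testing condition controls only the \emph{nearly vertical} entries, which join a ball to a much smaller ball close to it. The heart of the proof is the a priori estimate of Proposition \ref{prop:apriori}. A resolvent identity writes any entry of the inverse as a sum over paths with three steps. Each path is inefficient, or contains a long step of $T$, or begins with a nearly vertical step. In each case we gain a fixed amount in the rate of decay. We run this argument in a scale of $\ell^p\to\ell^{p'}$ norms, which leads in finitely many steps from $L^2$ estimates to pointwise ones.

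\begin{remark}
Inversion theorems for convolution operators go back to Calder\'on and Zygmund \cite{CZ56}. With one parameter, Christ \cite{Ch88a,Ch88b} treated homogeneous kernels of limited regularity, G{\l}owacki \cite{Glo17} treated smooth kernels that need not be homogeneous, and \cite{CGGP92} developed a calculus with variable coefficients. For several parameters see \cite{Kep16,Sto23,Sto24}, and see \cite{NRSW18} for multi-parameter kernels with variable coefficients. We work with H\"older exponents below $1$. We therefore do not recover the $C^\infty$ conclusion of \cite{Sto23}, and we do not treat flag kernels.

Several tools are borrowed. The wavelet description of singular integrals is classical \cite{MC97,AH13}, and our blocks are analogous to dyadic shifts \cite{Hyt12}. The initial decay comes from the argument of Combes and Thomas \cite{CT73}. Bootstrapping the decay of an inverse matrix is an idea of Jaffard \cite{Jaf90}, who worked with polynomial growth. Our norms resemble the off-diagonal estimates of \cite{AM07}. The use of right-invariant vector fields comes from \cite{CG84,Sto23}, and that of iterated commutators from \cite{Bea77}.
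\end{remark}

\section{Background and Notation}\label{sec:background}

For $\mu=1,\dots,\nu$, let $(X_\mu,d_\mu,m_\mu)$ be a metric space with a Borel regular measure that is positive and finite on balls. Each factor is assigned a largest scale $r^*_\mu\in\{1,\infty\}$. We call it \emph{local} if $r^*_\mu=1$ and \emph{global} if $r^*_\mu=\infty$. We drop the index $\mu$ when working on one factor. We assume that, for some $D,D_0>0$ and all $s\ge1$,
\begin{equation}\label{eq:doubling}
m(B(x,sr))\le Cs^Dm(B(x,r)),\qquad m(B(x,sr))\ge C^{-1}s^{D_0}m(B(x,r))\ \text{ if }sr\le r^*.
\end{equation}
A homogeneous group can be taken as either kind of factor, and a compact Carnot--Carath\'eodory manifold as a local factor. We write $X=\prod X_\mu$ and $\hat X_\mu=\prod_{\mu'\ne\mu}X_{\mu'}$. The pairing $\la f,g\ra=\int fg$ is bilinear, and $T^\top$ is the transpose.

For balls $B=B(x,r)$ and $B'=B(x',r')$ in one factor, put $R=\max(r,r',d(x,x'))$ and
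\[
V(B,B')=m(B(x,R)),\qquad H(B,B')=\frac{R}{\min(r,r')},\qquad S(B,B')=\frac{R}{\max(r,r')}.
\]
For \emph{rectangles} $B=\prod B_\mu$ and $B'=\prod B'_\mu$ we take the products of these quantities over $\mu$. The triangle inequality gives
\begin{equation}\label{eq:triangle}
H(B,B'')\le2^\nu H(B,B')H(B',B'').
\end{equation}
By doubling, $V$ is symmetric up to constants. Moreover, replacing $B$ by $\tilde B$ changes each of $m(B)$, $V(B,B')$, $H(B,B')$, $S(B,B')$ by a factor of at most $CH(B,\tilde B)^C$. We refer to this as \emph{stability}.

\begin{definition}
Let $0<\eta\le1$. An \emph{$\eta$-bump} on a ball $B(x,r)$, $r\le r^*$, is a function $\phi$ that vanishes outside the ball and satisfies $|\phi|\le1$ and $|\phi(y)-\phi(z)|\le(d(y,z)/r)^\eta$. It is \emph{admissible} if $\int\phi=0$ or $r=r^*=1$. A \emph{test bump} is an admissible $1$-bump. On a homogeneous group we may instead fix any $N_0\geq1$ and use as test bumps only the admissible functions $\phi_0(r^{-1}\cdot(x^{-1}y))$ with $\phi_0\in C_0^\infty(B(0,1))$ and $\|\phi_0\|_{C^{N_0}}\le1$. Bumps on rectangles are tensor products of bumps on balls.
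\end{definition}

Theorem \ref{thm:main} holds with either choice of test bumps. For $T$ bounded on $L^2(X)$ and $f',g'\in L^2(\hat X_\mu)$, define the operator $T^{f',g'}$ on $L^2(X_\mu)$ by $\la T^{f',g'}f,g\ra=\la T(f\otimes f'),g\otimes g'\ra$.

\begin{definition}\label{def:CZ}
Let $0<\gamma<1$. The Banach space $\CZ_\gamma(X)$ of \emph{product singular integral operators of regularity $\gamma$} is defined recursively, starting with $\mathbb C$ for $\nu=0$. It consists of the bounded operators $T$ on $L^2(X)$ that satisfy the following for each $\mu$.
\begin{enumerate}
\item \emph{Growth condition.} There are $K_\mu(x,y)\in\CZ_\gamma(\hat X_\mu)$, for $x\ne y$ in $X_\mu$, such that $\la K_\mu(x,y)f',g'\ra$ is the kernel of $T^{f',g'}$ off the diagonal. With $d=d(x,y)\ge2d(x,x')$,
\begin{gather*}
\|K_\mu(x,y)\|\le C\,\frac{(1+d/r^*)^{-\gamma}}{m(B(x,d))},\\
\|K_\mu(x,y)-K_\mu(x',y)\|+\|K_\mu(y,x)-K_\mu(y,x')\|\le C\,\frac{(d(x,x')/d)^\gamma}{m(B(x,d))}.
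\end{gather*}
\item \emph{$T(1)$ condition.} There are $b_\mu,\tilde b_\mu:X_\mu\to\CZ_\gamma(\hat X_\mu)$ such that, for every admissible bump $g$ of any exponent,
\[
\int(T^{f',g'})^\top g=\int\la b_\mu f',g'\ra g,\qquad\int T^{f',g'}g=\int\la\tilde b_\mu f',g'\ra g.
\]
They vanish if $X_\mu$ is global, and are bounded and $\gamma$-H\"older if $X_\mu$ is local.
\end{enumerate}
The norm is the sum of $\|T\|_{L^2\to L^2}$ and the best constants in these conditions.
\end{definition}

Convolution with a product kernel in the sense of \cite{NRS01,Sto23} belongs to the global class for every $\gamma<1$. It also belongs to the local class if the kernel has compact support.

\begin{definition}\label{def:test}
A bounded operator $U$ on $L^2(X)$ satisfies the \emph{testing condition of order $\epsilon$} if there are $C,M$ such that, for all test bumps $f,g$ on rectangles $B,B'$,
\begin{equation}\label{eq:test}
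|\la Uf,g\ra|\le C\,S(B,B')^M\prod_\mu m(B^-_\mu)\,(r^-_\mu/r^+_\mu)^\epsilon .
\end{equation}
Here $r_\mu^-\le r_\mu^+$ are the radii of $B_\mu$ and $B'_\mu$, and $B_\mu^-$ is the ball of smaller radius.
\end{definition}

Arbitrary polynomial \emph{growth} in the separation $S$ is allowed. On a global factor it therefore suffices to test nested balls, as in the introduction: a test bump on the larger ball is at most $CS^C$ times a test bump on a ball of radius $3R$ containing both. By doubling, \eqref{eq:test} is equivalent, with a different $M$, to
\begin{equation}\label{eq:test2}
|\la Uf,g\ra|\le C\,m(B)m(B')\,V^{-1}H^{-\epsilon}S^M .
\end{equation}

We use the bases of Auscher and Hyt\"onen \cite[Theorems 6.1 and 7.1]{AH13}, with the H\"older exponent obtained by Hyt\"onen and Tapiola \cite{HT14}.

\begin{theorem}[\cite{AH13,HT14}]\label{thm:wavelets}
Let $0<\eta<1$ and let $q\ge2$ be large enough. Each $L^2(X_\mu)$ has a real orthogonal basis $\{\psi_\lambda\}_{\lambda\in\Lambda_\mu}$ with the following properties. Each $\lambda$ has a center $x_\lambda$ and a level $k=k(\lambda)\in\Z$, with $k\ge0$ on a local factor. The centers of level $k$ are $q^{-k-1}$-separated. With $B_\lambda=B(x_\lambda,q^{-k})$ and $v_\lambda=m(B_\lambda)$, we have $\|\psi_\lambda\|_2^2=v_\lambda$ and
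\[
|\psi_\lambda(x)|+\frac{|\psi_\lambda(x)-\psi_\lambda(y)|}{(q^kd(x,y))^\eta}\le Ce^{-cq^kd(x,x_\lambda)}\qquad\text{for }0<d(x,y)\le q^{-k}.
\]
Finally $\int\psi_\lambda=0$, except possibly at level $0$ on a local factor.
\end{theorem}

Each wavelet is a rapidly convergent sum of admissible $\eta$-bumps $\phi_i$ on balls $B_i$:
\begin{equation}\label{eq:bumpsum}
\psi_\lambda=\sum_ic_i\phi_i,\qquad\sum_i|c_i|\,H(B_\lambda,B_i)^\Theta\le C_\Theta\quad\text{for all }\Theta .
\end{equation}
To see this, let $\chi_i$, $i\geq0$, be a Lipschitz cutoff for $B(x_\lambda,q^{i-k})$, equal to $1$ on the concentric ball of half the radius. Telescope the mean zero functions $\chi_i\psi_\lambda-\chi_i\int\chi_i\psi_\lambda/\int\chi_i$. On a local factor, stop at radius $1$ and split the remainder by a Lipschitz partition of unity at scale $1$.

On $X$ we use the tensor product basis, indexed by $\Lambda=\prod\Lambda_\mu$, so that $k(\lambda)\in\Z^\nu$. We write $V(\lambda,\lambda')$ for $V(B_\lambda,B_{\lambda'})$, and similarly for $H$ and $S$. Let $\ell^p$ be the $L^p$ space of $\Lambda$ with masses $v_\lambda$. A matrix acts by $A\xi(\lambda)=\sum_{\lambda'}A(\lambda,\lambda')\xi(\lambda')v_{\lambda'}$. The map $\xi\mapsto\sum\xi(\lambda)\psi_\lambda$ identifies $\ell^2$ with $L^2(X)$, and the matrix of an operator $T$ is $\la T\psi_{\lambda'},\psi_\lambda\ra/(v_\lambda v_{\lambda'})$.

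\begin{definition}
For $\gamma>0$, $\mM_\gamma$ is the Banach space of matrices with $|A(\lambda,\lambda')|\le CV(\lambda,\lambda')^{-1}H(\lambda,\lambda')^{-\gamma}$. The norm is the least $C$.
\end{definition}

By separation and doubling, on each factor
\begin{equation}\label{eq:mass}
\sum\{v_\lambda:k(\lambda)=k,\ x_\lambda\in B(z,r)\}\lesssim m(B(z,r))\qquad(r\ge q^{-k}).
\end{equation}
Summing over levels and over the size of $R$ gives $\sum_{\lambda}V(B_\lambda,B)^{-1}H(B_\lambda,B)^{-\gamma}v_{\lambda}\lesssim1$ for every rectangle $B$. In particular, $\mM_\gamma$ acts boundedly on $\ell^1$ and $\ell^\infty$.

\section{Inversion Theorem for Almost Diagonal Matrices}

This section uses only doubling and the separation of the centers, and $\gamma$ may be any positive number. The matrices $J_u$ below will be smoothing operators.

\begin{theorem}\label{thm:matrix}
Let $A\in\mM_\gamma$ be invertible on $\ell^2$, and let $W=A^{-1}$. Suppose there are $C,M\ge0$ and matrices $J_u$, $u\ge0$, such that
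\begin{equation}\label{eq:hyp}
\|I-J_u\|_{\mM_\gamma}\le Cq^{-u},\qquad|(J_u^\top WJ_u)(\lambda,\lambda')|\le Cq^{Mu}\,V^{-1}H^{-\gamma}S^M .
\end{equation}
Then $W\in\mM_\delta$ for every $0<\delta<\gamma$.
\end{theorem}

\subsection{A Multi-parameter A Priori Estimate}

We first cut matrices into blocks. On each factor and for each $l\in\Z$, let $\mathcal D_l$ be a Voronoi partition for a maximal $q^{-l}/4$-separated set. Let $\Delta_l$ be the union of the sets $Q\times Q'$ with $Q,Q'\in\mathcal D_l$ and $\operatorname{dist}(Q,Q')\le q^{-l}$. Then
\[
\{d\le q^{-l}\}\subseteq\Delta_l\subseteq\{d\le2q^{-l}\},\qquad\Delta_{l+1}\subseteq\Delta_l .
\]
A \emph{type} is a triple $t=(j,l,j')$ of elements of $\Z^\nu$ with $l\le j\wedge j'$; inequalities, $\wedge$ and $\vee$ are taken componentwise. The type of a pair $(\lambda,\lambda')$ has $j=k(\lambda)$ and $j'=k(\lambda')$, and $l_\mu$ is the largest integer $\le\min(j_\mu,j'_\mu)$ such that the $\mu$-th components of the two centers form a pair in $\Delta_{l_\mu}$. One should picture a path that goes up from level $j'$ to the coarser level $l$ and then down to level $j$. Put
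\[
|t|_\mu=\max(j_\mu,j'_\mu)-l_\mu,\qquad|t|=\sum_\mu|t|_\mu,\qquad\sigma(t)=\sum_\mu\big(\min(j_\mu,j'_\mu)-l_\mu\big),
\]
and $V_l(\lambda)=\prod_\mu m_\mu(B(x_{\lambda_\mu},q^{-l_\mu}))$. On pairs of type $t$,
\begin{equation}\label{eq:compare}
V\approx V_l,\qquad H\approx q^{|t|},\qquad S\approx q^{\sigma(t)}.
\end{equation}
The \emph{block} $A_t$ is the restriction of the matrix $A$ to pairs of type $t$.

An \emph{$l$-cell} is a set $\prod_\mu(Q_\mu\cap Q'_\mu)$ with $Q_\mu\in\mathcal D_{l_\mu}$ and $Q'_\mu\in\mathcal D_{l_\mu+1}$. We identify it with the set of indices centered in it. If $F,F'$ are $l$-cells and $t=(j,l,j')$, then either all or none of the pairs in $F\times F'$ with levels $(j,j')$ have type $t$. A matrix is \emph{$l$-local} if it vanishes on pairs whose centers satisfy $d_\mu>6q^{-l_\mu}$ for some $\mu$. Such a matrix connects each $l$-cell $F$ with boundedly many others, whose union with $F$ we call $F^*$.

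For $1\le p\le2$ let $\tau=\tau(p)=1/p-1/p'$, and define
\[
[P]_{p,l}=\|V_l^\tau P\|_{\ell^p\to\ell^{p'}},\qquad[A_t]_p=[A_t]_{p,l},\qquad\|A\|_{p,\delta}=\sup_tq^{\delta|t|}[A_t]_p .
\]
Here $V_l^\tau$ acts by multiplication. For $p=2$ we are measuring operator norms of blocks. For $p=1$ we are measuring entries, and \eqref{eq:compare} gives $\|A\|_{1,\delta}\approx\|A\|_{\mM_\delta}$.

The following estimate is the key step. Its point is that the gain $c$ depends neither on $p$ nor on the size of $W$.

\begin{proposition}\label{prop:apriori}
Assume the hypotheses of Theorem \ref{thm:matrix}, and let $0<\delta_0\le\gamma_1<\gamma$. There is $c>0$, depending only on $\delta_0$, $\gamma-\gamma_1$, $M$ and $\nu$, such that for all $1\le p\le2$ and $\delta_0\le\delta\le\gamma_1$,
\[
\|W\|_{p,\delta+c}\lesssim(1+\|W\|_{p,\delta})^2 .
\]
\end{proposition}

We begin with two lemmas on these norms.

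\begin{lemma}\label{lem:norms}
Let $1\le p\le\tilde p\le2$.
\begin{enumerate}
\item[(a)] If $P$ is $l$-local, then $[P]_{p,l}\approx\sup[1_FP1_{F'}]_{p,l}$, where $F,F'$ range over the $l$-cells.
\item[(b)] $[A_t]_{\tilde p}\lesssim[A_t]_p\lesssim q^{D(\tau(p)-\tau(\tilde p))|t|}[A_t]_{\tilde p}$.
\item[(c)] Let $P_1$ be $l$-local and $P_2$ be $l'$-local, and let the range of $P_2$ be supported on one level $k\ge l\vee l'$. Then $[P_1P_2]_{p,l\wedge l'}\lesssim[P_1]_{p,l}[P_2]_{p,l'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the bounded overlap of the sets $F^*$ and from $p\le p'$. For (b), use (a) to restrict to two neighboring cells. By \eqref{eq:mass}, the indices of level $j$ or $j'$ in these cells have total mass $\lesssim V_l$. By doubling, each has mass $\gtrsim q^{-D|t|}V_l$. The first fact and H\"older's inequality give the first estimate. The second fact gives the second, since $\|\xi\|_{p_2}\le(\min v_\lambda)^{1/p_2-1/p_1}\|\xi\|_{p_1}$ for $p_1\le p_2$.

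For (c), let $\zeta=P_2\xi$ and $l''=l\wedge l'$. Below, $F$ ranges over $l$-cells and $F'$ over $l'$-cells. The function $V_{l''}/V_l$ is essentially constant on $F^*$, so
\[
\|V_{l''}^\tau P_1\zeta\|_{\ell^{p'}(F)}\lesssim[P_1]_{p,l}\,\|(V_{l''}/V_l)^\tau\zeta\|_{\ell^p(F^*)} .
\]
The indices of level $k$ in $F\cap F'$ have total mass $\lesssim V_{l\vee l'}$, and $V_{l\wedge l'}V_{l\vee l'}=V_lV_{l'}$. By H\"older's inequality,
\[
\|(V_{l''}/V_l)^\tau\zeta\|_{\ell^p(F\cap F')}\lesssim\|V_{l'}^\tau\zeta\|_{\ell^{p'}(F\cap F')}=:\alpha_{F,F'} .
\]
Bounded overlap and Minkowski's inequality now give
\[
\|V_{l''}^\tau P_1\zeta\|_{p'}\lesssim[P_1]_{p,l}\Big(\sum_F\Big(\sum_{F'}\alpha_{F,F'}^p\Big)^{p'/p}\Big)^{1/p'}\le[P_1]_{p,l}\Big(\sum_{F'}\|V_{l'}^\tau\zeta\|^p_{\ell^{p'}(F')}\Big)^{1/p},
\]
with the usual modification for $p'=\infty$. Finally $\|V_{l'}^\tau\zeta\|_{\ell^{p'}(F')}\le[P_2]_{p,l'}\|\xi\|_{\ell^p(F'^*)}$, and we sum over $F'$.
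\end{proof}

A \emph{chain} is a sequence of at most three types $t^i=(j^{i-1},l^i,j^i)$, $1\le i\le n$. Its \emph{length} is $L=\sum_\mu L_\mu$, where $L_\mu=\sum_i|t^i|_\mu$. Adding up the upward steps, or the downward steps, gives
\begin{equation}\label{eq:length}
L_\mu\ge\max(j^0_\mu,j^n_\mu)-\min_il^i_\mu .
\end{equation}
The chain \emph{$c_0$-covers} the type $t=(j^0,l,j^n)$ if $\min_il^i_\mu\le l_\mu+c_0$ for every $\mu$. In that case $L_\mu\ge|t|_\mu-c_0$. For a given $j^n$, there are $O((1+L)^{6\nu})$ chains of length at most $L$.

\begin{lemma}\label{lem:chains}
Let $\delta>0$, $n\le3$, and $\|A_i\|_{p,\delta}<\infty$ for $1\le i\le n$. Then $\|A_i\|_{\ell^2\to\ell^2}\lesssim\|A_i\|_{p,\delta}$, and
\[
[(A_1\cdots A_n)_t]_p\lesssim\sum\prod_i[(A_i)_{t^i}]_p\lesssim(1+|t|)^{6\nu}q^{-\delta|t|}\prod_i\|A_i\|_{p,\delta},
\]
where the sum runs over the chains that $3$-cover $t$.
\end{lemma}

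\begin{proof}
Fix $s,s'\in\Z_{\ge0}^\nu$. As $l$ varies, the blocks of type $t=(l+s,l,l+s')$ have orthogonal initial spaces and orthogonal ranges. By Lemma \ref{lem:norms}(b), their sum has $\ell^2$ operator norm $\lesssim q^{-\delta|t|}\|A_i\|_{p,\delta}$. This is summable in $s$ and $s'$. Hence $A_i$ is bounded, and we may expand the product into products $P$ of blocks along chains.

Such a product is $l'$-local, where $l'=l^1\wedge\dots\wedge l^n$. By Lemma \ref{lem:norms}(c), $[P]_{p,l'}\lesssim\prod[(A_i)_{t^i}]_p$. Suppose $P_t\ne0$, with $t=(j,l,j')$. For each $\mu$, either $l_\mu=\min(j_\mu,j'_\mu)\ge l'_\mu$, or $P$ connects two centers with $d_\mu>q^{-l_\mu-1}$. In both cases $l'_\mu\le l_\mu+3$. Thus the chain $3$-covers $t$, and $V_l\lesssim V_{l'}$. Lemma \ref{lem:norms}(a), applied to $P_t$, gives $[P_t]_p\lesssim[P]_{p,l'}$. This proves the first inequality. The second follows by counting chains.
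\end{proof}

\subsection{Proof of the A Priori Estimate}

Fix $p$ and $\delta$ as in Proposition \ref{prop:apriori}. We may assume that $\Gamma:=1+\|W\|_{p,\delta}$ is finite. Choose $0<\kappa\le1$ with $(3M+1)\kappa\le\gamma-\gamma_1$. We first treat the nearly vertical blocks.

\begin{lemma}\label{lem:vertical}
If $\sigma(t)\le\kappa|t|$, then $[W_t]_p\lesssim\Gamma q^{-(\delta+\kappa)|t|}$.
\end{lemma}

\begin{proof}
Let $J=J_u$ with $u=2\kappa|t|$, and write
\[
W=J^\top WJ+(I-J^\top)W+J^\top W(I-J).
\]
By \eqref{eq:hyp}, \eqref{eq:compare} and Lemma \ref{lem:norms}(b), the block of type $t$ of the first term has norm $\lesssim q^{(3M\kappa-\gamma)|t|}\le q^{-(\delta+\kappa)|t|}$. By Lemma \ref{lem:chains}, the other two contribute $\lesssim\Gamma q^{-2\kappa|t|}(1+|t|)^{6\nu}q^{-\delta|t|}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Put $\beta=\kappa/(6\nu)$ and $\theta=\beta(\beta/2)^{\nu+1}$. Fix a type $t=(j,l,j')$, and write $N=|t|$ and $s'=j'-l$. We may assume that $\theta N\ge12\nu$, since for smaller $N$ there is nothing to prove.

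\emph{Step 1: choice of a scale.} For $n=(\beta/2)^iN$, $1\le i\le\nu+1$, the intervals $(\beta n,2n]$ are disjoint. We can therefore choose one of these values of $n$ so that
\begin{equation}\label{eq:gap}
s'_\mu\notin(\beta n,2n]\quad\text{for all }\mu .
\end{equation}
Note that $\theta N\le\beta n$ and $n<N$.

\emph{Step 2: a resolvent identity.} Write $W=W^<+W^>$, where $W^<$ is the sum of the blocks $W_{t'}$ with $|t'|\le n$. Let
\[
E=AW^>=I-AW^<.
\]
Then $W^>=WE$, so $W_t=(WE)_t$. The identity matrix has blocks only with $|t'|=0$. Hence
\[
E_{t'}=(AW^>)_{t'}\ \text{ if }|t'|\le n,\qquad E_{t'}=-(AW^<)_{t'}\ \text{ if }|t'|>n .
\]
Apply Lemma \ref{lem:chains} to $WE$, and then to these formulas. This bounds $[W_t]_p$ by a sum over chains $(t^1,t')$ that $3$-cover $t$ and chains $(t^2,t^3)$ that $3$-cover $t'$. The chain $(t^1,t^2,t^3)$ then $6$-covers $t$. Let $L$ be its length; it arises from $O((1+L)^\nu)$ choices of $t'$.

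If $|t'|\le n$, then $|t^3|>n$ and $|t^1|\ge N-n-3\nu$. If $|t'|>n$, then $|t^3|\le n$ and $|t^2|+|t^3|\ge n-3\nu$. Since $L\ge N-6\nu$, in both cases
\begin{equation}\label{eq:cross}
n-|t^2|-6\nu\le|t^3|\le n+L-N+6\nu .
\end{equation}
We conclude that
\begin{equation}\label{eq:paths}
[W_t]_p\lesssim\sum(1+L)^\nu\,[W_{t^1}]_p[A_{t^2}]_p[W_{t^3}]_p,
\end{equation}
summed over the chains that $6$-cover $t$ and satisfy \eqref{eq:cross}.

\emph{Step 3: inefficient paths and long steps.} Every product of three norms in \eqref{eq:paths} is $\lesssim\Gamma^2q^{-\delta L}q^{-(\gamma-\gamma_1)|t^2|}$. The chains with $L\ge(1+\theta)N$ therefore contribute $\lesssim\Gamma^2N^{7\nu}q^{-\delta N-\delta_0\theta N}$. The chains with $|t^2|\ge\theta N$ contribute $\lesssim\Gamma^2N^{7\nu}q^{-\delta N-(\gamma-\gamma_1)\theta N}$.

\emph{Step 4: the other paths begin nearly vertically.} Suppose $L<(1+\theta)N$ and $|t^2|<\theta N$. By \eqref{eq:cross}, $n/2\le|t^3|\le3n/2$. The excesses $e_\mu=L_\mu-|t|_\mu$ are at least $-6$ and have sum less than $\theta N$, so $e_\mu+6\le2\theta N\le2\beta n$.

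Fix $\mu$ and write $t^3=(k,l^3,j')$. Let $a=j'_\mu-l^3_\mu$ and $b=k_\mu-l^3_\mu$ be the upward and downward steps of $t^3$. We claim that $\min(a,b)\le3\beta n$.

Suppose first that $l^3_\mu>l_\mu+6$. Then $\min(l^1_\mu,l^2_\mu)\le l_\mu+6$. Apply \eqref{eq:length} to the chain $(t^1,t^2)$ and use $k_\mu=j'_\mu-a+b$:
\[
L_\mu\ge\max(a,b)+\max(j_\mu,\,j'_\mu-a+b)-l_\mu-6\ge b+|t|_\mu-6 .
\]
Thus $b\le e_\mu+6\le2\beta n$.

Suppose next that $l^3_\mu\le l_\mu+6$. Then $s'_\mu\le a+6\le|t^3|+6\le2n$, so \eqref{eq:gap} forces $s'_\mu\le\beta n$. By \eqref{eq:length}, $L_\mu\ge|t|_\mu+l_\mu-l^3_\mu=|t|_\mu+a-s'_\mu$. Thus $a\le s'_\mu+e_\mu\le3\beta n$, and the claim is proved.

Summing over $\mu$ gives $\sigma(t^3)\le3\nu\beta n\le\kappa|t^3|$. Lemma \ref{lem:vertical} now supplies the additional factor $q^{-\kappa|t^3|}\le q^{-\kappa\theta N/2}$. These chains contribute $\lesssim\Gamma^2N^{7\nu}q^{-\delta N-\kappa\theta N/2}$.

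The proposition follows with $c=\frac\theta2\min(\delta_0,\gamma-\gamma_1,\kappa/2)$.
\end{proof}

\subsection{Proof of the Inversion Theorem for Matrices}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
We first obtain a small rate of decay for $p=2$. Let $F,F'$ be sets of indices such that all pairs in $F\times F'$ have type $t$. For $0<\delta_0\le\gamma/4$ and $n\ge1$, put
\[
w(\lambda)=\min\Big(n,\inf_{\lambda'\in F'}H(\lambda,\lambda')\Big)^{\delta_0}.
\]
By \eqref{eq:triangle}, $|1-w(\lambda)/w(\lambda')|\le(2^\nu H)^{\delta_0}-1\lesssim\delta_0H^{\gamma/2}$. Hence $wAw^{-1}-A$ has norm $O(\delta_0)$ in $\mM_{\gamma/2}$, and so also on $\ell^2$. Choose $\delta_0$ so small that $\|wWw^{-1}\|\le2\|W\|$ on $\ell^2$, for all $F'$ and $n$. Letting $n\to\infty$ gives $\|1_FW1_{F'}\|\lesssim q^{-\delta_0|t|}$. By Lemma \ref{lem:norms}(a), $\|W\|_{2,\delta_0}<\infty$.

Fix $\gamma/2<\gamma_1<\gamma$. If $\|W\|_{p,\delta_0}$ is finite, then finitely many applications of Proposition \ref{prop:apriori} show that $\|W\|_{p,\gamma_1}$ is finite. By Lemma \ref{lem:norms}(b), $\|W\|_{p_1,\delta_0}$ is then finite whenever $0\le\tau(p_1)-\tau(p)\le(\gamma_1-\delta_0)/D$. Starting from $p=2$ and alternating these two steps, we reach $p=1$ after finitely many rounds. Thus $W\in\mM_{\gamma_1}$.
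\end{proof}

\section{Inversion Theorem for Product Singular Integral Operators}

\subsection{Operators and Matrices}

The following correspondence is well known in substance. We include a proof in order to keep track of the exponents. The wavelets are always chosen with exponent $\eta>\gamma$.

\begin{lemma}\label{lem:dictionary}
Let $0<\delta<\gamma<1$.
\begin{enumerate}
\item[(a)] Let $T\in\CZ_\gamma(X)$ and $\gamma<\eta'\le1$. For admissible $\eta'$-bumps $f,g$ on rectangles $B,B'$,
\begin{equation}\label{eq:bump}
|\la Tf,g\ra|\lesssim\|T\|_{\CZ_\gamma}\,m(B)m(B')\,V^{-1}H^{-\gamma}.
\end{equation}
Consequently the matrix of $T$ lies in $\mM_\gamma$.
\item[(b)] Every matrix in $\mM_\gamma$ is the matrix of an operator in $\CZ_\delta(X)$, with control of the norm.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\nu=1$ and $\|T\|_{\CZ_\gamma}=1$. By transposition we may assume that $B'=B(y,r')$ has the smaller radius. Let $B=B(x_0,r)$ and $h=T^\top g$. The $L^2$ bound, the growth condition and the $T(1)$ condition give, respectively,
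\[
\int_{B(y,2r')}|h|\lesssim m(B'),\qquad|h(x)|\lesssim\frac{m(B')(r'/d)^\gamma}{m(B(y,d))}\ \text{ if }d=d(x,y)\ge2r',\qquad\Big|\int h\Big|\lesssim m(B')\Big(\frac{r'}{r^*}\Big)^\gamma .
\]
If $d(x_0,y)\ge4r$, the second estimate gives \eqref{eq:bump}. Otherwise $R\approx r$, and since $\eta'>\gamma$,
\[
\Big|\int fh\Big|\le\Big|\int h\Big|+\int\min\big(2,(d(x,y)/r)^{\eta'}\big)|h(x)|\,dm(x)\lesssim m(B')(r'/r)^\gamma .
\]

For general $\nu$, let $\omega_1$ be the factor of $m(B)m(B')V^{-1}H^{-\gamma}$ belonging to $\mu=1$. Let $T_1$ be the operator on $L^2(\hat X_1)$ obtained by pairing $T$ with $f_1$ and $g_1$. We claim that $\|T_1\|_{\CZ_\gamma(\hat X_1)}\lesssim\omega_1\|T\|_{\CZ_\gamma}$. The $L^2$ bound follows from the case $\nu=1$, applied to $T^{f',g'}$. For $\mu\ne1$, the functions $K_\mu,b_\mu,\tilde b_\mu$ of $T_1$ are obtained by pairing those of $T$ with $f_1$ and $g_1$, so they are controlled by induction on $\nu$. Iterating the claim proves \eqref{eq:bump}. The matrix estimate follows from \eqref{eq:bumpsum} and stability.

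(b) The operator is bounded by Lemma \ref{lem:chains}. Fix $\mu$, and regard $A$ as a matrix on $\Lambda_\mu$ with entries in the Banach space $\mM_\gamma$ of the remaining factors. By induction, that space embeds in $\CZ_\delta(\hat X_\mu)$. It therefore suffices to treat one factor, with vector-valued entries.

For $t=(j,l,j')$ let $K_t(x,y)=\sum A_t(\lambda,\lambda')\psi_\lambda(x)\psi_{\lambda'}(y)$, and write $d=d(x,y)$. Theorem \ref{thm:wavelets} gives, for every $\Theta$ and for $2d(x,x')\le d$,
\[
\|K_t(x,y)\|+\frac{\|K_t(x,y)-K_t(x',y)\|}{(q^jd(x,x'))^\delta}\lesssim\frac{q^{-\gamma|t|}\,(1+q^ld)^{-\Theta}}{m(B(x,q^{-l}))},
\]
and similarly in $y$. We have $q^{j\delta}\le q^{l\delta}q^{\delta|t|}$, and $\sum_{j,j'}q^{-(\gamma-\delta)|t|}\lesssim1$. Summing over $j,j'$ and then over $l$ gives the H\"older estimate. The size estimate follows in the same way: use doubling for $q^{-l}\le d$ and reverse doubling for $d<q^{-l}\le r^*$. On a local factor $|t|\ge-l$, which supplies a factor $\min(1,q^l)^\delta$. This controls the remaining terms and gives the decay $(1+d)^{-\delta}$. These estimates also hold with absolute values inside the sums, so $\sum_tK_t$ is the kernel of the operator by Fubini's theorem.

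Let $g$ be an admissible bump. Its coefficients lie in $\ell^1$, by part (a) for the identity operator and a small exponent. The wavelet series of $T^\top g$ therefore converges in $L^1$. Integrating it gives the $T(1)$ condition with
\[
b=\sum_\lambda c_\lambda\psi_\lambda,\qquad c_\lambda=\sum_{\lambda'}A(\lambda,\lambda')\int\psi_{\lambda'} .
\]
On a global factor $b=0$. On a local factor only $k(\lambda')=0$ contributes, and $\|c_\lambda\|\lesssim q^{-\gamma k(\lambda)}$ by \eqref{eq:mass}. Hence $b$ is bounded and $\delta$-H\"older. The same argument applies to $\tilde b$.
\end{proof}

\subsection{Proof of the Inversion Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The converse statement is Lemma \ref{lem:dictionary}(a). For the main statement, we may lower $\gamma$ or $\epsilon$ and assume that $\gamma=\epsilon$. Choose $\gamma<\eta'<\eta<1$, and use wavelets of exponent $\eta$. The matrix $A$ of $T$ lies in $\mM_\gamma$. By Theorem \ref{thm:matrix} and Lemma \ref{lem:dictionary}(b), it suffices to construct matrices $J_u$ satisfying \eqref{eq:hyp}.

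Work on one factor. Let $\phi$ be an admissible $\eta$-bump on a ball $B$ of radius $r$, and let $0<h\le1$. Take a partition of unity $\{\vartheta_i\}$ with bounded overlap, subordinate to balls $B(z_i,hr)$, and Lipschitz at that scale. If the test bumps are smooth, take it smooth at that scale. Put
\[
\phi^h=\sum_{i:\,\operatorname{supp}\vartheta_i\subseteq B}\phi(z_i)\vartheta_i-c\chi_B .
\]
Here $\chi_B\ge0$ is a normalized Lipschitz (or smooth) cutoff in $B$ with $\int\chi_B\approx m(B)$, and $c$ is chosen so that $\int\phi^h=\int\phi$. The omitted coefficients $\phi(z_i)$ are $O(h^\eta)$. Hence $c=O(h^\eta)$ and $\|\phi-\phi^h\|_\infty\lesssim h^\eta$, and $\phi^h$ is a bounded multiple of an $\eta$-bump. It follows that, on the same ball $B$:
\begin{itemize}
\item $\phi-\phi^h$ is $O(h^{\eta-\eta'})$ times an admissible $\eta'$-bump;
\item $\phi^h$ is $O(h^{-N_1})$ times a test bump, for a fixed $N_1$.
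\end{itemize}

Using \eqref{eq:bumpsum}, define $J\psi_\lambda=\sum_ic_i\phi_i^h$. By \eqref{eq:bump} for the identity operator and by stability, $\|I-J\|_{\mM_\gamma}\lesssim h^{\eta-\eta'}$. Let $J_u$ be the tensor product of these operators over all factors, with $h^{\eta-\eta'}=q^{-u}$. It satisfies the first estimate in \eqref{eq:hyp}. The entries of $J_u^\top WJ_u$ are
\[
\la T^{-1}J_u\psi_{\lambda'},J_u\psi_\lambda\ra/(v_\lambda v_{\lambda'}).
\]
By \eqref{eq:test2}, \eqref{eq:bumpsum} and stability, they are $\lesssim h^{-2\nu N_1}V^{-1}H^{-\gamma}S^M$. After increasing $M$, this is the second estimate in \eqref{eq:hyp}.
\end{proof}

\begin{remark}\label{rem:example}
The following variant of the example of Lemari\'e and Tchamitchian shows that the test cannot be omitted. Take a compactly supported $C^1$ orthonormal wavelet basis of $L^2(\R)$, and let $e_k=2^{k/2}\psi(2^kx)$. Let $Ue_k=e_{k+1}$, and let $U$ vanish on the other basis elements. On $\R^\nu$ put
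\[
T=I-2^{-\nu(1/2+\epsilon)}\,U\otimes\cdots\otimes U,\qquad0\le\epsilon<1 .
\]
By Lemma \ref{lem:dictionary}, $T\in\CZ_\gamma$ for all $\gamma<1$. Since $\|U^n\|_{L^p\to L^p}\lesssim2^{n(1/2-1/p)}$, the Neumann series inverts $T$ on every $L^p$, $1<p<\infty$. The nonzero entries of the inverse satisfy $V|W|\approx H^{-\epsilon}$, and $H$ is unbounded on them. Hence $T^{-1}\in\CZ_\delta$ for $\delta<\epsilon$, and for no $\delta>\epsilon$. For $\epsilon=0$ it lies in none of the classes $\CZ_\delta$.
\end{remark}

\section{Inversion Theorem for Product Kernels on Homogeneous Groups}

Let each $G_\mu$ be a homogeneous group, with dilation weights at least $1$, identified with its Lie algebra. We give it Haar measure and a left-invariant homogeneous metric $d(x,y)=|x^{-1}y|$, which exists by \cite{HS90}. Smooth functions are locally Lipschitz for $d$. On $G$ we write $|x|=\max_\mu|x_\mu|$. The letters $Y$ and $Z$ denote elements of fixed homogeneous bases of right-invariant and left-invariant vector fields on the factors, and $Y^\alpha$, $Z^\alpha$ denote words in them. Each family is a combination of the other with polynomial coefficients. We use smooth test bumps, with $N_0>1+\frac12\max_\mu\dim G_\mu$.

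\subsection{The Testing Condition on Groups}

For a bilinear form $U$ on $C_0^\infty(G)$, define the commutator $\ad_YU$ by
\begin{equation}\label{eq:ad}
\la(\ad_YU)f,g\ra=-\la Uf,Yg\ra-\la UYf,g\ra .
\end{equation}
We write $\ad^\alpha$ for iterated commutators.

\begin{lemma}\label{lem:group}
Let $U$ be bounded on $L^2(G)$. Suppose that, for all words $\alpha$ of length at most $\nu N_0$ and all $\rho\ge1$,
\begin{equation}\label{eq:comm}
|\la(\ad^\alpha U)f,g\ra|\le C\rho^{M_0}\|f\|_2\|g\|_2\qquad\text{for }f,g\in C_0^\infty(\{|x|<\rho\}).
\end{equation}
Then \eqref{eq:test} holds with $\epsilon=1$ whenever the larger ball in each factor is $B(0,1)$. The constants depend only on $G$, $C$ and $M_0$.
\end{lemma}

\begin{proof}
On one factor, let $\zeta$ be the bump on the smaller ball $B^-=B(y,r^-)$, so that $S=\max(1,|y|)$. Either $\int\zeta=0$ or $r^-=1$. By the Sobolev embedding, every smooth $\varphi$ satisfies
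\[
\Big|\int\zeta\varphi\Big|\lesssim m(B^-)\,r^-\sum_{|\alpha|\le N_0}\|Z^\alpha\varphi\|_{L^2(B(y,2))}\lesssim m(B^-)\,r^-S^{M_1}\sum_{|\alpha|\le N_0}\|Y^\alpha\varphi\|_{L^2(B(y,2))} .
\]
By the Hahn--Banach theorem, $\zeta=\sum_{|\alpha|\le N_0}Y^\alpha\zeta_\alpha$, where $\zeta_\alpha$ is supported in the closure of $B(y,2)$ and $\|\zeta_\alpha\|_2\lesssim m(B^-)r^-S^{M_1}$. Convolution on the right commutes with $Y$. Convolving with an approximate identity and passing to the limit at the end, we may assume that $\zeta_\alpha\in C_0^\infty(B(y,3))$.

Insert these expansions into $\la Uf,g\ra$, in every factor. By \eqref{eq:ad}, we can move each vector field from the small bump to the large bump in the same variable, at the cost of a commutator. We obtain finitely many terms $\la(\ad^\alpha U)\tilde f,\tilde g\ra$, where $\tilde f$ and $\tilde g$ are tensor products. For each $\mu$, one of the two $\mu$-th factors is some $\zeta_{\alpha'}$. The other is a derivative of order at most $N_0$ of the large bump. Now apply \eqref{eq:comm} with $\rho\approx\max_\mu S_\mu$.
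\end{proof}

Any pair of rectangles can be brought to this position by a left translation and a dilation in each factor. Both sides of \eqref{eq:test} scale in the same way. It therefore suffices to verify \eqref{eq:comm} uniformly for the corresponding conjugates of $U$.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Each conjugate of $T^{-1}$ is left-invariant and has the same $L^2$ norm. Its commutators with right-invariant vector fields vanish. By Lemma \ref{lem:group}, $T^{-1}$ satisfies the testing condition of order $1$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Proof of the Inversion Theorem for Variable Coefficients}

From now on all factors are local.

\begin{definition}\label{def:var}
Let $x\mapsto T_x$ be a smooth map from $G$ to $\CZ_\gamma(G)$ with $\sup_x\|Z_x^\alpha T_x\|_{\CZ_\gamma}<\infty$ for all $\alpha$. Suppose that $T_xf=f*K_x$, where the distributions $K_x$ are supported in a fixed compact set. Then
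\[
Tf(x)=(T_xf)(x),\qquad f\in C_0^\infty(G),
\]
is a \emph{variable coefficient operator of regularity $\gamma$}.
\end{definition}

The definition makes sense because a bounded left-invariant operator maps $C_0^\infty$ into $C^\infty$. Such an operator $T$ has finite propagation: it enlarges supports by a bounded distance.

\begin{lemma}\label{lem:var}
A variable coefficient operator of regularity $\gamma$ belongs to $\CZ_\delta(G)$ for every $\delta<\gamma$. Its norm is controlled by the support condition and finitely many of the bounds in Definition \ref{def:var}.
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(G)$ be a tensor product equal to $1$ on $\{|x|\le1\}$, and fix $z\in G$. Expand a smooth truncation of $x\mapsto T_{zx}$ in a Fourier series on a large cube. This gives $\chi(x)T_{zx}=\sum_k\chi(x)e_k(x)T_{z,k}$. The exponentials $e_k$ are tensor products, and the operators $T_{z,k}$ are left-invariant with rapidly decreasing norms, uniformly in $z$. Thus
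\[
\chi(z^{-1}\cdot)\,T=\sum_k(\chi e_k)(z^{-1}\cdot)\,T_{z,k}.
\]
Multiplication by $(\chi e_k)(z^{-1}\cdot)$ has $\CZ_\gamma$ norm $O((1+|k|)^\nu)$. By Lemmas \ref{lem:chains} and \ref{lem:dictionary}, the operators $\chi(z^{-1}\cdot)T$ are uniformly bounded in $\CZ_{\gamma'}$ for every $\gamma'<\gamma$. Finite propagation then shows that $T$ is bounded on $L^2$. Since all bumps live on balls of radius at most $1$, $T$ also satisfies \eqref{eq:bump} with exponent $\gamma'$. Its matrix therefore lies in $\mM_{\gamma'}$, and Lemma \ref{lem:dictionary}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
By Lemma \ref{lem:var} and Theorem \ref{thm:main}, it suffices to prove the testing condition of order $1$ for $T^{-1}$. Conjugation by a left translation preserves the bounds in Definition \ref{def:var}. The dilations that occur have parameters $r_\mu\le1$, and they multiply $\ad_Y$ by $r_\mu^{\deg Y}\le1$ and shrink supports. It is therefore enough to prove \eqref{eq:comm} for $U=T^{-1}$, with constants depending only on those bounds and on $\|T^{-1}\|$.

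Let $\mathcal E$ be the Fr\'echet space of functions $f$ with $(1+|x|)^kf\in L^2$ for all $k$. Variable coefficient operators are continuous on $\mathcal E$, by finite propagation. So is $T^{-1}$. Indeed, let $w=\min(\rho_0+|x|,n)^k$. On sets of bounded diameter, $\log w$ oscillates by $O(k/\rho_0)$. Cutting $G$ into cells of unit size and using finite propagation, we obtain $\|wTw^{-1}-T\|\lesssim k/\rho_0$ for large $\rho_0$. Hence $\|wT^{-1}w^{-1}\|\le2\|T^{-1}\|$ once $\rho_0$ is large enough, and we let $n\to\infty$.

Let $\mathcal O$ be the algebra of operators on $\mathcal E$ generated by polynomials, variable coefficient operators and $T^{-1}$. Fix $Y$, and let $\tau_sf(x)=f(\exp(sY)x)$ and $U_s=\tau_sU\tau_s^{-1}$. For $U\in\mathcal O$, the family $U_s$, $|s|\le1$, is equicontinuous and strongly continuous on $\mathcal E$. We claim that it is strongly differentiable at $s=0$, with derivative $U'\in\mathcal O$.

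This is clear for polynomials. If $U$ has coefficients $U_x$, then $U_s$ has coefficients $U_{\exp(sY)x}$. The derivatives $Y_xU_x$ and $Y_x^2U_x$ are combinations of left-invariant derivatives of $U_x$ with polynomial coefficients. They define elements of $\mathcal O$, and Taylor's formula proves the claim for $U$. The identity
\[
(T^{-1})_s-T^{-1}=-(T^{-1})_s(T_s-T)T^{-1}
\]
gives $(T^{-1})'=-T^{-1}T'T^{-1}$. The product rule completes the proof of the claim.

On $C_0^\infty$ we have $U'=\ad_YU$. Every iterated commutator of $T^{-1}$ therefore lies in $\mathcal O$, and is given by a fixed finite expression in the generators. Hence
\[
\|(\ad^\alpha T^{-1})f\|_2\le C\|(1+|x|)^{M_0}f\|_2,
\]
with constants of the required form. This proves \eqref{eq:comm}, and Lemma \ref{lem:group} finishes the proof.
\end{proof}

\end{document}
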